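\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Bifurcation of turning cells from traveling waves in a Keller-Segel type free boundary model of cell motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the two-dimensional free boundary model of cell motility of Berlyand, Fuhrmann and Rybalko has solutions describing cells that crawl along circles without any external cue. Such turning has been observed in experiments and in simulations of closely related models. For every value of the surface tension and all sufficiently large cells, we continue the traveling waves from their onset up to any prescribed P\'eclet number. At large P\'eclet numbers the cell is fan-shaped and much wider than it is long. We show that a continuum of turning cells bifurcates from these waves at a nonzero speed, and that the wide waves are linearly unstable. Both facts follow from the change of sign of one boundary integral. We also prove, for all values of the parameters, an upper bound on the speed of convex symmetric traveling waves which does not depend on the amount of myosin.
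\end{abstract}

\section{Introduction}

A keratocyte on a flat homogeneous substrate may rest, glide along a straight line, or follow a circular path. While it moves, it keeps a nearly constant fan-like shape, elongated across the direction of motion \cite{Ker,All}. One therefore expects a model of self-propulsion to have three kinds of special solutions: steady states, traveling waves and rotating waves. This paper concerns the third kind, and the strongly deformed traveling waves from which it arises.

Contraction-driven motion was described by a one-dimensional Keller-Segel system with free boundaries in \cite{RPT}. Berlyand, Fuhrmann and Rybalko \cite{BFR} obtained the two-dimensional problem considered below from the computational model of \cite{Bar}, and proved that traveling waves bifurcate from radial steady states. For a Hele-Shaw version of the problem, the type of this bifurcation and the linear stability of slow waves were studied in \cite{RB,SRB,BKL}. Nonlinear stability in one dimension was proved in \cite{BST}. The two-dimensional theorems in these works concern small velocities and nearly circular cells. Waves of finite amplitude were constructed in \cite{CMM,AMM} for incompressible Darcy models, in which the traveling wave problem reduces exactly to an equation for a curve.

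Circular motion was found numerically by Nickaeen et al.\ \cite{Nic} in minimal actomyosin models closely related to that of \cite{BFR}. They report robust turning in a regime where the viscosity-adhesion length is short. Turning also appears in simulations of other cell models \cite{Cam,MZ} and in the amplitude equations of \cite{OO}. We know of no proof that such solutions exist in a free boundary model of cell motility.

The model of \cite{BFR} couples the scalar stress $S$ of the actin gel, whose velocity is $\nabla S$, with the myosin density $m>0$:
\begin{align}
&-\Delta S+S=m,\qquad \partial_t m=\Delta m-\dv(m\nabla S) &&\text{in }\Omega(t),\label{m1}\\
&S=0,\qquad \partial_\nu m=(\partial_\nu S-V_\nu)m &&\text{on }\partial\Omega(t),\label{m2}\\
&V_\nu=\partial_\nu S-\beta\kappa+\lambda &&\text{on }\partial\Omega(t).\label{m3}
\end{align}
Here $\nu=(\nu_x,\nu_y)$ is the outward normal, $V_\nu$ the normal velocity and $\kappa$ the curvature of the boundary. The parameter $\beta>0$ is the surface tension, and $\lambda(t)$ keeps the area equal to $\pi R^2$. The contractility is absorbed in $m$. The second condition in \eqref{m2} says that no myosin crosses the moving boundary; this is the form used for traveling waves in \cite{BFR}. The unit of length is the viscosity-adhesion length, so that this length is short compared with the cell when $R$ is large.

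Write $z=(x,y)$ and $z^\perp=(-y,x)$. Consider a solution that moves as a rigid body, with velocity field $U=Ve_1+\omega z^\perp$ in a frame attached to the centroid of the cell. It satisfies
\begin{equation}\label{rigid}
\begin{aligned}
&-\Delta S+S=m,\qquad \dv(\nabla m-m\nabla S+mU)=0&&\text{in }\Omega,\\
&S=0,\quad(\nabla m-m\nabla S+mU)\cdot\nu=0,\quad U\cdot\nu=\partial_\nu S-\beta\kappa+\lambda&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
As in \cite{BFR}, the total amount of myosin is one of the unknowns. Let $V>0$. If $\omega=0$ the solution is a \emph{traveling wave}. If $\omega\ne0$ we call it a \emph{turning cell}: it rotates about the point $(0,V/\omega)$, and its centroid runs along a circle of radius $V/|\omega|$. A traveling wave is \emph{symmetric} if $\Omega$ is symmetric about the $x$-axis. The \emph{P\'eclet number} of a convex symmetric wave is $\tau=V\ell$, where $\ell$ is the length of the cell along this axis. Strictly convex will mean $\kappa>0$.

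\begin{thm}\label{main}
For every $\beta>0$ there are numbers $0<\tau_-<\tau_+$ and $\omega_0>0$ with the following property. Given $\tau_*>\tau_+$, there is $R_0$ such that for all $R\ge R_0$:
\begin{enumerate}
\item[(i)] Problem \eqref{rigid} has a smooth curve of strictly convex symmetric traveling waves of area $\pi R^2$, parametrized by their P\'eclet number $\tau\in(0,\tau_*]$ and issuing at $\tau=0$ from a radial steady state. As $R\to\infty$, their shapes divided by $R$ converge in $C^2$ to domains $\Omega_\tau$. The ratio of width to length of $\Omega_\tau$ grows at least exponentially as $\tau\to\infty$.
\item[(ii)] Turning cells bifurcate from this curve at some $\tau\in(\tau_-,\tau_+)$. More precisely, there is a compact connected set of smooth strictly convex solutions of \eqref{rigid}, with area $\pi R^2$ and $V>0$, on which $\omega$ takes every value in $[0,\omega_0R^{-2}]$. Its members with $\omega=0$ are waves from (i) with $\tau\in(\tau_-,\tau_+)$. Every radius of the path larger than $C(\beta)R$ occurs in this set.
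\item[(iii)] Every wave from (i) with $\tau\in[\tau_+,\tau_*]$ is linearly unstable. The linearization of \eqref{m1}--\eqref{m3} in the moving frame has a solution proportional to $e^{\gamma t}$, with $\gamma>0$, whose boundary displacement is nonzero and odd in $y$.
\end{enumerate}
\end{thm}

Neither the surface tension nor the deformation of the cell is assumed to be small. Our second theorem holds for all values of the parameters. It shows that the size of the cell limits its speed, however much myosin the cell contains.

\begin{thm}\label{speed}
There is an absolute constant $C$ such that every smooth convex symmetric traveling wave satisfies
\[
V\,|\partial\Omega|\le C\,(1+\beta+|\Omega|).
\]
\end{thm}

In particular $\tau\le C(1+\beta+\pi R^2)$, so that part (i) of Theorem \ref{main} cannot hold without a lower bound on $R$.

The proof of Theorem \ref{main} starts from the limit $R\to\infty$, in which the actin flow is confined to a boundary layer. The limit problem is still a free boundary problem, and the myosin distribution in a turning cell is not explicit. For its traveling waves, however, $\nu_x$ solves a \emph{linear} equation as a function of $x$. This gives exactly one wave for each $\tau>0$. The obstruction to making this wave turn slowly is a boundary integral $\cT(\tau)$. We prove that $\cT$ is positive for nearly circular cells and negative for wide ones. The zeros of $\cT$ give a drift bifurcation in the sense of \cite{CGG,Kru}, and its sign decides the parity of the number of real unstable odd modes. To return to finite $R$, we show that in conformal coordinates the equations converge to their limit together with all their derivatives.

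Section \ref{s2} describes the traveling waves of the limit problem, and Section \ref{s3} determines the sign of $\cT$. Section \ref{s4} treats the singular limit. Parts (i) and (ii) of Theorem \ref{main} are proved in Section \ref{s5}, and part (iii) in Section \ref{s6}. Section \ref{s7}, which is independent of the others, contains the proof of Theorem \ref{speed}.

\section{Family of traveling waves in the limit of large cells}\label{s2}

Set $\ve=1/R$. Divide lengths by $R$ and time by $R^2$, and write $S=\ve\sigma$, $a=e^{\ve\sigma}$, $m=\ve an$. After renaming $\lambda$, problem \eqref{m1}--\eqref{m3} becomes
\begin{equation}\label{scaled}
\begin{aligned}
&-\ve^2\Delta\sigma+\sigma=an,\qquad \partial_t(an)=\dv(a\nabla n)&&\text{in }\Omega(t),\\
&\sigma=0,\qquad\partial_\nu n+V_\nu n=0,\qquad V_\nu=\lambda-p-\beta\kappa&&\text{on }\partial\Omega(t),
\end{aligned}
\end{equation}
where $p=-\ve\partial_\nu\sigma$ and $|\Omega(t)|=\pi$. The new $V$ and $\omega$ are $R$ and $R^2$ times the original ones, and $\tau$ is unchanged. We use these variables until the end of Section \ref{s6}.

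We shall see in Section \ref{s4} that $a\to1$ and $p\to n$ as $\ve\to0$. The limit of \eqref{rigid} is thus
\begin{equation}\label{limit}
\dv(\nabla n+nU)=0\ \text{ in }\Omega,\qquad(\nabla n+nU)\cdot\nu=0,\quad U\cdot\nu=\lambda-n-\beta\kappa\ \text{ on }\partial\Omega.
\end{equation}
For $\omega=0$, testing the first equation with $ne^{Vx}$ gives $n=n_0:=be^{-Vx}$ with a constant $b>0$. There remains the equation
\begin{equation}\label{curve}
\lambda-be^{-Vx}-\beta\kappa-V\nu_x=0\quad\text{on }\partial\Omega .
\end{equation}
Related equations for curves appear in \cite{CMM,AMM}. Translations map solutions of \eqref{curve} to solutions, with a change of $b$. So do dilations, under which $V,b,\lambda$ scale as inverse lengths.

We use two normalizations. In the \emph{area normalization}, $|\Omega|=\pi$ and the centroid is at the origin. In the \emph{speed normalization}, $V=1$ and
\[
\Omega=\{0<x<\tau,\ |y|<h(x)\}.
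\]
In the latter, let $N(x)$ be the value of $\nu_x$ on the upper boundary, and put $H=\max h$. Then $\kappa=N'$ and $h'=-N/\sqrt{1-N^2}$. Hence strictly convex symmetric waves correspond to the solutions with $N'>0$ on $[0,\tau]$ of
\begin{equation}\label{ode}
\beta N'+N=\lambda-be^{-x},\qquad N(0)=-1,\quad N(\tau)=1,\qquad I:=\int_0^\tau\frac{N\,dx}{\sqrt{1-N^2}}=0 .
\end{equation}
In this section and the next, $c$ and $C$ denote positive constants depending only on $\beta$, and $\theta=\min(1,1/\beta)$.

\begin{prop}\label{family}
For each $\tau>0$, equation \eqref{curve} has exactly one strictly convex symmetric solution with P\'eclet number $\tau$, up to dilations and translations along the axis. It is smooth and depends smoothly on $\tau$. Denote its shape in the area normalization by $\Omega_\tau$.
\begin{enumerate}
\item[(i)] As $\tau\to0$, the domain $\Omega_\tau$ is $O(\tau^2)$-close to the unit disk in every $C^k$, $V=\tau/2+O(\tau^3)$ and $n_0=1+O(\tau)$.
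\item[(ii)] For large $\tau$, in the speed normalization,
\begin{equation}\label{large}
b<3,\qquad N(x)\ge1-Ce^{-\theta x/2},\qquad H\ge c\,\tau e^{\theta\tau/8}.
\end{equation}
\end{enumerate}
\end{prop}

By \eqref{large}, the widest cross-section, where $N=0$, lies within a fraction $C/\tau$ of the length from the rear. Thus a fast cell has the shape of a fan.

\begin{proof}
Differentiation eliminates $\lambda$ and gives $\beta N''+N'=be^{-x}$. With the two boundary conditions, $N=N_0+bN_1$. Here $N_0$ is strictly concave with $N_0'>0$, while
\begin{equation}\label{N1}
\beta N_1''+N_1'=e^{-x},\qquad N_1(0)=N_1(\tau)=0 .
\end{equation}
By the maximum principle, $N_1<0$ in $(0,\tau)$ and $N_1'(0)<0$. Thus $N'(0)>0$ precisely when $b$ is less than some $b_*>0$. For $0\le b<b_*$ the function $e^{x/\beta}N'$ is nondecreasing, so that $N'>0$ on $[0,\tau]$.

The substitution $N=\cos\vartheta$ gives $I=\int_0^\pi\kappa^{-1}\cos\vartheta\,d\vartheta$, where $\kappa$ is a smooth positive function of $(\cos\vartheta,b,\tau)$. So $I$ is smooth, and
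\[
\partial_bI=\int_0^\tau N_1(1-N^2)^{-3/2}dx<0 .
\]
At $b=0$ we have $I>0$, because $N_0$ lies above the affine function with the same end values. At $b=b_*$ we have $1+N=O(x^2)$, so $I\to-\infty$ as $b\to b_*$ by monotone convergence. Hence $I$ has exactly one zero $b(\tau)$, and this zero is smooth in $\tau$. The resulting closed curve is smooth, since its curvature is a smooth positive function of the normal angle $\vartheta$.

(i) Put $\tilde x=x/\tau$ and $B=\tau b$. For bounded $B$,
\[
N=2\tilde x-1+\frac{\tau(B-2)}{2\beta}\,\tilde x(\tilde x-1)+O(\tau^2)\quad\text{in }C^k([0,1]),
\]
with a remainder vanishing at both ends. Therefore $I/\tau=c\tau(2-B)+O(\tau^2)$. The zero satisfies $B=2+O(\tau)$, and $N=2\tilde x-1+O(\tau^2)$. The leading term describes a circle of radius $\tau/2$, and (i) follows by rescaling.

(ii) Evaluating \eqref{ode} at $x=\tau$ and $x=0$ gives $\lambda>1$ and $b<\lambda+1$. Integrating it gives $\lambda\tau-b<2\beta+\tau$. For $\tau\ge2\beta+3$ it follows that $\lambda<2$ and $b<3$. Then $\beta(1-N)'+(1-N)\le3e^{-x}$, which yields the bound on $N$. This bound gives $-h'\ge ce^{\theta\tau/8}$ on $[\tau/2,\tau)$, and hence the bound on $H$.
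\end{proof}

We next linearize \eqref{curve}. If the boundary is displaced by $\rho\nu$, the left-hand side changes to first order by
\begin{equation}\label{L}
\cL\rho=\beta(\rho_{ss}+\kappa^2\rho)+Vx_s\rho_s+Vn_0\nu_x\rho ,
\end{equation}
where $s$ is arclength. This operator is self-adjoint for the scalar product
\[
\langle u,v\rangle=\int_{\partial\Omega}uv\,E\,ds,\qquad E=e^{Vx/\beta},
\]
whose norm we denote by $\|\cdot\|$. The words even and odd always refer to the variable $y$. Put $\xi=z^\perp\cdot\nu$.

\begin{lem}\label{lin}
Consider a wave from Proposition \ref{family}.
\begin{enumerate}
\item[(i)] On odd functions $\cL$ is nonpositive, and its kernel is spanned by $\nu_y$. Moreover,
\begin{equation}\label{rot}
\cL\xi=V(\nu_y-n_0y),\qquad\langle\nu_y,n_0y\rangle=\|\nu_y\|^2 .
\end{equation}
\item[(ii)] Suppose that an even $\rho\in H^2(\partial\Omega)$ and numbers $\dot b,\dot\lambda,\dot V$ satisfy
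\[
\cL\rho=n_0(\dot b/b-\dot Vx)+\dot V\nu_x-\dot\lambda,\qquad \dot V\ell+V(\rho_++\rho_-)=0,
\]
where $\rho_\pm$ are the values of $\rho$ at the front and rear points. Then $(\rho,\dot b,\dot\lambda,\dot V)$ is a linear combination of the translation $(\nu_x,Vb,0,0)$ and the dilation $(z\cdot\nu,-b,-\lambda,-V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Equation \eqref{curve} is invariant under translations in $y$, so $\cL\nu_y=0$. On the upper arc $\nu_y$ is positive and vanishes at the ends. It is therefore the principal Dirichlet eigenfunction there, which proves the first claim. Rotating a wave gives a wave with rotated velocity. Differentiation in the angle of rotation gives the first identity in \eqref{rot}, and the second follows by pairing it with $\nu_y$.

(ii) The translation and the dilation satisfy both equations. Subtracting a combination of them, we may assume that $\dot V=0$ and $\rho_-=0$, and then $\rho_+=0$. We show in the speed normalization that such a solution vanishes.

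The function $\rho$ is smooth and even, so it vanishes to second order in $s$ at both ends. On the upper arc, the variations of $h$ and $N$ at fixed $x$ are $\dot h=\rho/\nu_y$ and $\dot N=-\nu_y^3\dot h'$. Both tend to zero at $x=0$ and $x=\tau$. The linearized equation reads $\beta\dot N'+\dot N=\dot\lambda-\dot be^{-x}$, so $\dot N=\dot bN_1$ by \eqref{N1}. Now
\[
0=\int_0^\tau\dot h'\,dx=-\dot b\int_0^\tau N_1\nu_y^{-3}\,dx ,
\]
and $N_1<0$ forces $\dot b=0$. Then $\dot N$, $\dot\lambda$ and $\rho$ vanish as well.
\end{proof}

\section{Necessary condition for bifurcation of turning cells}\label{s3}

Let us look for a solution of \eqref{limit} with small $\omega$, near a wave from Proposition \ref{family}. Denote the odd parts of the first order corrections by $\omega n_0\phi$ for the density and $\omega\rho$ for the boundary. The flux $\nabla n_0+Vn_0e_1$ vanishes identically, so $\rho$ does not enter the equation for $\phi$. This function is the unique odd solution of
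\begin{equation}\label{phi}
\dv\big(n_0(\nabla\phi+z^\perp)\big)=0\ \text{ in }\Omega,\qquad\partial_\nu\phi=-\xi\ \text{ on }\partial\Omega .
\end{equation}
The first equation can also be written as $\dv(n_0\nabla\phi)=-Vn_0y$. The kinematic condition gives $\cL\rho=\xi+n_0\phi$. By Lemma \ref{lin}, this is solvable if and only if
\begin{equation}\label{T}
\cT(\tau):=\langle\nu_y,\ \xi+n_0\phi\rangle
\end{equation}
vanishes.

The sign of $\cT$ does not depend on the normalization. Indeed, a dilation multiplies $\xi$ and $n_0\phi$ by the same positive number. A shift of the origin along the axis multiplies $E$ by a constant and adds a multiple of $\nu_y-n_0y$ to $\xi+n_0\phi$. By \eqref{rot} this term does not contribute.

\begin{prop}\label{sign}
For every $\beta>0$, we have $\cT(\tau)>0$ for all small $\tau$ and $\cT(\tau)<0$ for all large $\tau$.
\end{prop}

\begin{proof}
\emph{Small $\tau$.} Use the area normalization and polar coordinates $(r,\varphi)$. By Proposition \ref{family}(i), $\xi=O(\tau^2)$. Elliptic estimates for \eqref{phi} then give $\phi=V\phi_1+O(\tau^2)$, where $\Delta\phi_1=-y$ in the unit disk and $\partial_r\phi_1=0$ on its boundary. Thus $\phi_1=\frac18(3r-r^3)\sin\varphi$, and
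\[
\cT=\frac{\pi V}4+O(\tau^2)>0 .
\]

\emph{Large $\tau$.} Use the speed normalization, and let $\Omega^+=\Omega\cap\{y>0\}$. Write $\phi=xy+\psi$. Then $\nabla\phi+z^\perp=\nabla\psi+2xe_2$. Testing \eqref{phi} with $\psi$ and using $b<3$, we obtain
\begin{equation}\label{energy}
\int_\Omega n_0|\nabla\psi|^2\le4\int_\Omega n_0x^2\le CH .
\end{equation}
On the upper arc $\nu_y\,ds=dx$ and $\xi=x\nu_y-hN$, while $\psi=0$ on the axis. Therefore
\begin{equation}\label{three}
\frac12\cT=-\int_0^\tau EhN\,dx+\int_0^\tau Ex(\nu_y+n_0h)\,dx+\int_{\Omega^+}En_0\,\partial_y\psi .
\end{equation}

We show that the first term dominates. By \eqref{large} there is $x_1$, independent of $\tau$, such that $N\ge1/2$ for $x\ge x_1$. The concave function $h$ attains its maximum in $(0,x_1)$, so $h(x)\ge H(\tau-x)/\tau$ for $x\ge x_1$. Consequently
\[
\int_0^\tau EhN\,dx\ge\frac12\int_{\tau-2}^{\tau-1}Eh\,dx-CH\ge\frac{cH}{\tau}\,e^{\tau/\beta}
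\]
for large $\tau$.

For the other two terms we use the bound $En_0\le3e^{\tau/\beta-\theta\tau}$ on $[0,\tau]$. The second identity in \eqref{rot} says that $\int_0^\tau E\nu_y\,dx=\int_0^\tau En_0h\,dx$. So the second term in \eqref{three} is at most
\[
2\tau\int_0^\tau En_0h\,dx\le6\tau^2H\,e^{\tau/\beta-\theta\tau}.
\]
By the Cauchy-Schwarz inequality and \eqref{energy}, the third term is at most
\[
\Big(\int_{\Omega^+}E^2n_0\Big)^{1/2}(CH)^{1/2}\le C\tau^{1/2}H\,e^{\tau/\beta-\theta\tau/2}.
\]
Both bounds are exponentially small compared with $He^{\tau/\beta}/\tau$. Hence $\cT<0$.
\end{proof}

From now on we fix $\tau_-<\tau_+$ such that $\cT(\tau_-)>0$ and $\cT<0$ on $[\tau_+,\infty)$.

\section{Reduction to the disk and passage to the limit}\label{s4}

We describe the cell by a conformal map $f$ of the unit disk $D$, and regard $n$ and $\sigma$ as functions of $\zeta\in D$. Let $X$ be the real Banach space of holomorphic functions in $D$ with boundary values in $H^2(\mathbb S^1)$, such that $f(0)=0$ and $f'(0)\in\mathbb R$. Let $Y=W^{1,4}(D)$. For $f\in X$ and $n\in Y$, both $f'$ and $n$ belong to $C^{1/2}(\overline D)$. On the open set where $f'$ has no zeros in $\overline D$, the quantities
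\[
J=|f'|^2\in C(\overline D),\qquad\nu=\frac{\zeta f'}{|f'|}\in C(\mathbb S^1),\qquad\kappa=\frac{\re(1+\zeta f''/f')}{|f'|}\in L^2(\mathbb S^1)
\]
depend smoothly on $f$. The equation for the stress becomes
\begin{equation}\label{stress}
-\ve^2\Delta\sigma+J\sigma=Jne^{\ve\sigma}\ \text{ in }D,\qquad\sigma=0\ \text{ on }\partial D .
\end{equation}

\begin{lem}\label{conv}
For $K>1$ let $\mathcal O_K$ be the set of $(f,n)\in X\times Y$ with $\|f\|_X<K$, $\|n\|_Y+\|n\|_\infty<K$ and $\min_{\overline D}|f'|>1/K$. For small $\ve$ and $(f,n)\in\mathcal O_K$, problem \eqref{stress} has a unique solution with $\|\sigma\|_\infty\le2K$. The maps
\[
a_\ve(f,n)=e^{\ve\sigma}\in C(\overline D),\qquad p_\ve(f,n)=-\ve\,\partial_r\sigma/|f'|\in C(\mathbb S^1)
\]
are smooth. As $\ve\to0$ they converge to $a_0=1$ and $p_0=n|_{\partial D}$ uniformly on $\mathcal O_K$, together with their Fr\'echet derivatives of every order.
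\end{lem}

\begin{proof}
Suppose that $-\ve^2\Delta u+Qu=g$ in $D$ and $u=0$ on $\partial D$, where $Q$ is bounded above and below by positive constants. The maximum principle gives $\|u\|_\infty\le\|g/Q\|_\infty$. Interior and boundary $W^{2,4}$ estimates \cite[Ch.~9]{GT} at the scale $\ve$ then give
\begin{equation}\label{unif}
\|u\|_\infty+\ve\|\nabla u\|_\infty\le C\|g\|_\infty ,
\end{equation}
with $C$ independent of $\ve$.

For small $\ve$ the map $\sigma\mapsto(-\ve^2\Delta+J)^{-1}(Jne^{\ve\sigma})$ is thus a contraction of the ball $\|\sigma\|_\infty\le2K$. Its fixed point is smooth in $(f,n)$ by the implicit function theorem. Each Fr\'echet derivative of $\sigma$ solves a Dirichlet problem with potential $Q=J(1-\ve ne^{\ve\sigma})\ge J/2$. The right-hand side of this problem involves only lower derivatives of $\sigma$ and derivatives of $J$ and $n$, and contains no differentiation in $\zeta$. By \eqref{unif} and induction, all Fr\'echet derivatives of $\sigma$ and $\ve\nabla\sigma$ are bounded in the maximum norm, uniformly in $\ve$. This proves the claim for $a_\ve$. It also shows that all derivatives of $p_\ve$ are uniformly bounded.

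We now prove that $p_\ve\to p_0$ uniformly. Take any sequences $\ve_k\to0$, $(f_k,n_k)\in\mathcal O_K$ and $\zeta_k\in\partial D$. Along a subsequence $J_k(\zeta_k)\to J_*>0$ and $n_k(\zeta_k)\to n_*$. The functions $J_k$ and $n_k$ are equicontinuous. Hence a further subsequence of $\sigma_k(\zeta_k+\ve_k\,\cdot)$ converges, locally in $C^1$ up to the boundary, to a bounded solution of
\[
-\Delta\sigma+J_*\sigma=J_*n_*
\]
in a half-plane, with zero boundary values. The only such solution is $n_*(1-e^{-\sqrt{J_*}\,d})$, where $d$ is the distance to the boundary. So $p_{\ve_k}(\zeta_k)\to n_*$, as required.

These conclusions hold also on $\mathcal O_{2K}$, which contains a $\delta_0$-neighborhood of $\mathcal O_K$ for some $\delta_0>0$. Taylor's formula gives
\[
\sup_{\mathcal O_K}\|DF\|\le\frac2\delta\sup_{\mathcal O_{2K}}\|F\|+\delta\sup_{\mathcal O_{2K}}\|D^2F\|,\qquad0<\delta<\delta_0 .
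\]
Applying this to $F=p_\ve-p_0$, and then successively to its derivatives, completes the proof.
\end{proof}

Let now $f$ depend on time, and put $W=\partial_tf$. The remaining equations in \eqref{scaled} take the form
\begin{align}
&\int_D\partial_t(Ja_\ve n)\,\psi+\int_Da_\ve\big(\nabla n+n\,Df^{T}W\big)\cdot\nabla\psi=0\quad\text{for all }\psi\in W^{1,4/3}(D),\label{e1}\\
&W\cdot\nu+p_\ve+\beta\kappa-\lambda=0\quad\text{on }\partial D,\label{e2}
\end{align}
where $Df$ is the Jacobian matrix. To obtain \eqref{e1}, differentiate $\int_{\Omega(t)}an\,(\psi\circ f^{-1})$ in time. The boundary terms cancel by the no-flux condition, and $J\,Df^{-1}=Df^T$ because $f$ is conformal. For a rigid motion $Ja_\ve n$ does not depend on time, and $W=U(f)$ in the moving frame. At $\ve=0$ we recover \eqref{limit}.

\section{Bifurcation of turning cells}\label{s5}

We regard $(\tau,\omega)$ as parameters and add an artificial unknown $q\in\mathbb R$. The system for $u=(f,n,\lambda,V,q)\in X\times Y\times\mathbb R^3$ is
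\begin{align}
&\int_Da_\ve\big(\nabla n+n\,Df^TU(f)\big)\cdot\nabla\psi=0\quad\text{for all }\psi\in W^{1,4/3}(D),\label{f1}\\
&U(f)\cdot\nu+p_\ve+\beta\kappa-\lambda=q\,\nu_y\quad\text{on }\partial D,\label{f2}\\
&\int_DJ=\pi,\qquad\int_DfJ=0,\qquad V\re\big(f(1)-f(-1)\big)=\tau .\label{f3}
\end{align}
We write it as $F_\ve(u;\tau,\omega)=0$. The map $F_\ve$ takes values in $Z\times L^2(\mathbb S^1)\times\mathbb R^4$, where $Z$ is the space of bounded functionals on $W^{1,4/3}(D)$ that vanish on constants. By Lemma \ref{conv}, $F_\ve\to F_0$ with all derivatives, uniformly for $(f,n)\in\mathcal O_K$ and bounded values of the scalar variables. The solutions with $q=0$ are rigidly moving cells.

Proposition \ref{family} provides solutions $u_\tau$ of $F_0(u;\tau,0)=0$ with $q=0$, $f'(0)>0$ and $f(D)=\Omega_\tau$. By the boundary regularity of conformal maps, $f$ is smooth in $\overline D$ and $u_\tau$ is continuous in $\tau>0$.

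\begin{lem}\label{iso}
For every $\tau>0$ the operator $D_uF_0(u_\tau;\tau,0)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $(g,\dot n,\dot\lambda,\dot V,\dot q)$ be a variation of $u$. We also allow a variation $\dot\omega$, for later use. Transfer all functions to $\Omega_\tau$ and introduce $\rho$ and $\chi$ by
\begin{equation}\label{euler}
\rho=g\cdot\nu,\qquad\dot n=n_0\chi+\nabla n_0\cdot g .
\end{equation}
On the circle $\rho=|f'|\re\big(g/(\zeta f')\big)$, and $g/(\zeta f')$ is holomorphic and real at $0$. So $(g,\dot n)\mapsto(\rho,\chi)$ is an isomorphism of $X\times Y$ onto $H^2\times W^{1,4}$.

The flux of the unperturbed wave vanishes identically. Tangential displacements of the boundary do not affect \eqref{f2} to first order, since this equation holds along the whole boundary. With $\dot U=\dot Ve_1+\dot\omega z^\perp$, the linearization of \eqref{f1}--\eqref{f2} is therefore
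\begin{equation}\label{lins}
\int_{\Omega_\tau}n_0(\nabla\chi+\dot U)\cdot\nabla\psi=0\ \text{ for all }\psi,\qquad-\cL\rho+n_0\chi+\dot U\cdot\nu-\dot\lambda=\dot q\,\nu_y .
\end{equation}
The Neumann operator acting on $\chi$ has index $1$ from $W^{1,4}$ to $Z$, and $\cL:H^2\to L^2$ has index $0$. There are three further scalar unknowns and four scalar constraints. Hence $D_uF_0$ is Fredholm of index zero.

Consider an element of its kernel, so that $\dot\omega=0$. The first equation in \eqref{lins} gives $\chi=\dot b/b-\dot Vx$ for some $\dot b$. The odd part of the second one is $-\cL\rho_{\rm odd}=\dot q\nu_y$. By Lemma \ref{lin}(i), $\dot q=0$ and $\rho_{\rm odd}$ is a multiple of $\nu_y$. The even part and the last constraint in \eqref{f3} are the hypotheses of Lemma \ref{lin}(ii). So the kernel element is a combination of the two translations and the dilation. The constraints on the area and on the centroid exclude all three.
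\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (i) and (ii)]
\emph{Step 1: continuation to $\ve>0$.} Fix a compact interval $\mathcal I\subset(0,\infty)$. By Lemma \ref{iso} and the implicit function theorem, there are $\omega_{\mathcal I}>0$ and a smooth family of nondegenerate solutions $u_0(\tau,\omega)$ of $F_0=0$ on $\mathcal I\times[-\omega_{\mathcal I},\omega_{\mathcal I}]$, with $u_0(\tau,0)=u_\tau$. Since $F_\ve\to F_0$ with all derivatives, for small $\ve$ there is a smooth family of solutions $u_\ve(\tau,\omega)$ of $F_\ve=0$ on the same rectangle. These solutions are unique in a neighborhood of $u_0(\tau,\omega)$ that does not depend on $\ve$, and $u_\ve\to u_0$ with all derivatives in $(\tau,\omega)$. Denote the last component of $u_\ve$ by $q_\ve$.

The system is invariant under the reflection
\[
f(\zeta)\mapsto\overline{f(\bar\zeta)},\qquad n(\zeta)\mapsto n(\bar\zeta),\qquad\omega\mapsto-\omega,\qquad q\mapsto-q .
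\]
By uniqueness, $q_\ve$ is odd in $\omega$. Moreover $u_\ve(\tau,0)$ is symmetric and has $q=0$, so it is a traveling wave.

\emph{Step 2: the solutions are classical.} For small $\omega_{\mathcal I}$ and $\ve$, the map $f$ is close in $C^1(\overline D)$ to the conformal map onto $\Omega_\tau$, and $n$ is uniformly close to $n_0$. So $f$ is injective, $n>0$ and $V>0$. Equation \eqref{f2} shows that $\kappa$ is uniformly close to the curvature of $\partial\Omega_\tau$. In particular the cell is strictly convex. The same equation gives the $C^2$ convergence of the boundaries as $\ve\to0$.

For fixed $\ve>0$, Schauder estimates for \eqref{stress} give $\sigma\in C^{2,1/2}$. Then \eqref{f2} gives $\kappa\in C^{1/2}$, whence $f\in C^{2,1/2}$, and \eqref{f1} gives $n\in C^{2,1/2}$. Iterating, we find that the solution is smooth. If $q=0$, undoing the scaling yields a solution of \eqref{rigid}.

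\emph{Step 3: the end $\tau=0$.} Here we restrict the problem to symmetric $f$ and $n$, with $\omega=0$. We replace $q\nu_y$ in \eqref{f2} by $d\,\nu_x$, with a new unknown $d$, and prescribe the mean value $\bar n$ of $n$ over $D$ as a second parameter. For $\tau=0$, every $\bar n$ near $1$ and every small $\ve\ge0$, there is the radial solution
\[
f(\zeta)=\zeta,\qquad n\equiv\bar n,\qquad V=d=0,\qquad\lambda=p_\ve+\beta .
\]
Indeed, $\sigma$ is radial by uniqueness, so that $p_\ve$ is constant.

At $\ve=0$ the linearization about this solution, with $\bar n$ fixed, is
\[
2\dot V=\dot\tau,\qquad\dot n=-\bar n\dot Vx,\qquad\dot V(1-\bar n)\cos\varphi-\beta(\rho''+\rho)-\dot\lambda=\dot d\cos\varphi ,
\]
where $\rho$ is even and orthogonal to $1$ and $\cos\varphi$. This problem has index zero, and its only solution is given by $\rho=0$, $\dot\lambda=0$, $\dot d=(1-\bar n)\dot\tau/2$. As in Step 1 we obtain solutions for $(\tau,\bar n)$ near $(0,1)$ and small $\ve$, with $d=d_\ve(\tau,\bar n)$ and $d_\ve(0,\bar n)=0$.

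The smooth functions $d_\ve/\tau$ converge in $C^1$ to $d_0/\tau$, which equals $(1-\bar n)/2$ at $\tau=0$. Hence the equation $d_\ve/\tau=0$ defines a smooth function $\bar n_\ve(\tau)$ on an interval $[0,\tau_0]$ that does not depend on $\ve$. This gives a curve of traveling waves issuing from a radial steady state, and Step 2 applies to it. For $\ve=0$ it coincides with $u_\tau$, by the uniqueness in Proposition \ref{family}. For small $\ve$ it therefore coincides on $[\tau_0/2,\tau_0]$ with the curve of Step 1, taken for $\mathcal I=[\tau_0/2,\tau_*]$. Together with \eqref{large}, this proves (i).

\emph{Step 4: turning cells.} Take $\mathcal I=[\tau_-,\tau_+]$. Since $q_\ve(\tau,0)=0$, the function $q_\ve/\omega$ extends continuously to $\omega=0$. It converges uniformly to $q_0/\omega$.

To find $\partial_\omega q_0(\tau,0)$, put $\dot\omega=1$ in \eqref{lins} and take odd parts. The first equation gives $\chi_{\rm odd}=\phi$. The second becomes $-\cL\rho_{\rm odd}+n_0\phi+\xi=\dot q\nu_y$. Pairing it with $\nu_y$, we obtain
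\[
\partial_\omega q_0(\tau,0)=\cT(\tau)/\|\nu_y\|^2 .
\]
By the choice of $\tau_\pm$ there is $\omega_0>0$, depending only on $\beta$, such that for all small $\ve$
\[
q_\ve/\omega>0\ \text{ on }\{\tau_-\}\times[0,\omega_0],\qquad q_\ve/\omega<0\ \text{ on }\{\tau_+\}\times[0,\omega_0].
\]
The degree of $q_\ve/\omega$ as a function of $\tau\in(\tau_-,\tau_+)$ is thus $-1$. By the Leray-Schauder continuation theorem \cite{Maw}, its zero set contains a compact connected subset that meets both $\omega=0$ and $\omega=\omega_0$. The image of this subset under $u_\ve$ is the set required in (ii). On it $V$ lies between two positive constants depending only on $\beta$. By connectedness, $V/\omega$ takes all values larger than some $C(\beta)$. Returning to the original units completes the proof.
\end{proof}

\section{Instability of straight motion}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}, part (iii)]
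Fix $\tau\in[\tau_+,\tau_*]$, so that $\cT(\tau)<0$, and let $(f,n)$ be the wave $u_\ve(\tau,0)$. Substitute
\[
f+Vt+e^{\gamma t}g,\qquad n+e^{\gamma t}\dot n
\]
into \eqref{e1}--\eqref{e2} and keep the terms linear in $(g,\dot n)\in X\times Y$. We consider perturbations that change sign under the reflection of Section \ref{s5}. They preserve the area and the amount of myosin to first order, and they do not change $\lambda$. The linearized problem has the form $(A_\ve+\gamma B_\ve)(g,\dot n)=0$. The operators $A_\ve$ and $B_\ve$ take values in the odd part of $W^{1,4/3}(D)^*\times L^2(\mathbb S^1)$. They depend on $\ve$ only through the wave and through $a_\ve$, $p_\ve$ and their first derivatives. By Lemma \ref{conv} and Step 1 above, they converge in norm to $A_0$ and $B_0$.

\emph{Step 1: the limit problem.} For $\ve=0$ we use the variables \eqref{euler}, in which $\rho$ and $\chi$ are odd. The variation of $Jn$ is $J(n_0\chi+\dv(n_0g))$. So \eqref{e1} gives
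\[
\gamma\int_{\Omega_\tau}n_0\chi\psi+\int_{\Omega_\tau}n_0\nabla\chi\cdot\nabla\psi+\gamma\int_{\partial\Omega_\tau}n_0\rho\psi=0 ,
\]
and \eqref{e2} gives $(\gamma-\cL)\rho+n_0\chi=0$. For $\gamma\ge0$ let $\cG_\gamma\rho$ be the boundary value of the odd solution $w$ of
\[
\gamma n_0w=\dv(n_0\nabla w)\ \text{ in }\Omega_\tau,\qquad\partial_\nu w=\rho\ \text{ on }\partial\Omega_\tau .
\]
Then $\chi=-\gamma\cG_\gamma\rho$ on the boundary. For $\gamma>0$ the problem is equivalent to
\[
\rho=\cK_\gamma\rho,\qquad\cK_\gamma=\gamma(\gamma-\cL)^{-1}n_0\cG_\gamma ,
\]
and $\cK_\gamma$ is compact on the odd functions in $H^2$.

\emph{Step 2: large $\gamma$.} By Lemma \ref{lin}(i), $\gamma(\gamma-\cL)^{-1}$ has norm at most $1$ on odd functions in $L^2(E\,ds)$. Testing the equation for $w$ with $w$ and using the trace inequality gives $\|\cG_\gamma\rho\|\le C\gamma^{-1/2}\|\rho\|$ for $\gamma\ge1$. So for some large $\gamma_2$ the operator $\cK_{\gamma_2}$ has no eigenvalue in $[1,\infty)$.

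\emph{Step 3: small $\gamma$.} Let $\Pi$ be the orthogonal projection onto $\nu_y$. Let $\mathcal R$ be the inverse of $-\cL$ on the odd functions orthogonal to $\nu_y$, extended by $\mathcal R\nu_y=0$. Then
\[
\gamma(\gamma-\cL)^{-1}=\Pi+\gamma\mathcal R+O(\gamma^2).
\]
Thus $\cK_\gamma$ is analytic at $\gamma=0$, and $\cK_0=\Pi n_0\cG_0$ has rank one. Since $n_0$ does not depend on $y$, we have $\cG_0\nu_y=y$. By \eqref{rot}, $\cK_0\nu_y=\nu_y$. For small $\gamma$, therefore, $\cK_\gamma$ has one simple real eigenvalue $k(\gamma)$ near $1$, and the rest of its spectrum is near $0$.

The functional $l(\rho)=\langle\nu_y,n_0\cG_0\rho\rangle$ satisfies $l(\nu_y)=\|\nu_y\|^2$ and $l(\Pi\rho)=\langle\nu_y,\rho\rangle$. It is thus the left eigenvector of $\cK_0$, and
\[
k'(0)\|\nu_y\|^2=l\big(\mathcal R(n_0y)\big)+\langle\nu_y,n_0w_1\rangle .
\]
Here $w_1=\partial_\gamma\cG_\gamma\nu_y|_{\gamma=0}$ is the boundary value of the odd solution of $\dv(n_0\nabla w_1)=n_0y$, $\partial_\nu w_1=0$. By \eqref{rot}, $V\mathcal R(n_0y)=\xi-\Pi\xi$. By \eqref{phi}, $\phi=-\cG_0\xi-Vw_1$ on the boundary. It follows that
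\[
Vk'(0)\|\nu_y\|^2=\langle\nu_y,\ n_0\cG_0\xi-\xi+Vn_0w_1\rangle=-\cT(\tau)>0 .
\]
So for some small $\gamma_1>0$ the operator $\cK_{\gamma_1}$ has exactly one eigenvalue in $[1,\infty)$, and this eigenvalue is simple and larger than $1$. The Leray-Schauder index of ${\rm Id}-\cK_\gamma$ is $-1$ at $\gamma_1$ and $+1$ at $\gamma_2$.

\emph{Step 4: positive $\ve$.} Use the same change of variables \eqref{euler}, defined by the limit wave. For $\gamma\in[\gamma_1,\gamma_2]$ and small $\ve$ the first equation can still be solved for $\chi$ in terms of $\rho$, because it is a small perturbation of an invertible one. After applying $(\gamma-\cL)^{-1}$ to the second equation, we obtain
\[
({\rm Id}+\mathcal B_{\ve,\gamma}-\cK_\gamma)\rho=0 .
\]
The operator $\mathcal B_{\ve,\gamma}$ is continuous in $\gamma$, and its norm tends to zero uniformly on $[\gamma_1,\gamma_2]$. The compact operators $({\rm Id}+\mathcal B_{\ve,\gamma})^{-1}\cK_\gamma$ are close to $\cK_\gamma$, so the two indices are unchanged. By homotopy invariance, there is a solution $\rho\ne0$ for some $\gamma\in(\gamma_1,\gamma_2)$. The corresponding $g\in X$ is nonzero. Its normal component on the boundary of the actual wave is then also nonzero, by the formula following \eqref{euler}.

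All choices are locally uniform in $\tau$, so one value of $R_0$ serves for the whole interval $[\tau_+,\tau_*]$. In the original units the growth rate is $\gamma R^{-2}$.
\end{proof}

\section{Upper bound on the speed of convex cells}\label{s7}

\begin{proof}[Proof of Theorem \ref{speed}]
For a traveling wave, $m=\Lambda e^{S-Vx}$ with a constant $\Lambda>0$; see \cite{BFR}. Let $A$ and $L$ be the area and the perimeter of the cell. Divide lengths by $L$, multiply $V$ and $\lambda$ by $L$ and $m$ by $L^2$, and translate so that $\min_{\overline\Omega}x=0$. Now $|\partial\Omega|=1$, $L^2|\Omega|=A$, and with $p=-\partial_\nu S>0$,
\begin{equation}\label{tw}
-\Delta S+L^2S=m\ \text{ in }\Omega,\qquad S=0,\quad p+\beta\kappa=\lambda-V\nu_x\ \text{ on }\partial\Omega .
\end{equation}
Suppose that the theorem is false. Then $V/(1+\beta+A)\to\infty$ along a sequence of waves. At the front point \eqref{tw} gives $\lambda>V$. So $v=V/\lambda\in(0,1)$, and $0<p\le\lambda-V\nu_x\le2\lambda$.

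\emph{Step 1: integral identities.} The tensor
\[
\mathbb T=\nabla S\otimes\nabla S+\Big(m-\frac12|\nabla S|^2-\frac12L^2S^2\Big){\rm Id}
\]
satisfies $\dv\mathbb T=-Vme_1$ in $\Omega$ and $\mathbb T\nu=(m+p^2/2)\nu$ on $\partial\Omega$. Let $M=\int_\Omega m$, and let $z_0$ be the center of mass of $m$. Testing with $z-z_0$ gives a Pohozaev identity from which $V$ drops out:
\begin{equation}\label{poh1}
\int_{\partial\Omega}\Big(m+\frac{p^2}2\Big)(z-z_0)\cdot\nu\,ds+L^2\int_\Omega S^2=2M .
\end{equation}
Testing with $e_1$ and using $\int_{\partial\Omega}m\nu_x\,ds=-V\int_\Omega me^{-S}$, we get
\begin{equation}\label{poh2}
\int_\Omega me^{-S}=M+\frac1{2V}\int_{\partial\Omega}p^2\nu_x\,ds .
\end{equation}

By convexity both terms on the left of \eqref{poh1} are nonnegative. Hence $L^2\int_\Omega S\le\sqrt{2AM}$. Integrating \eqref{tw} gives $M=\lambda-2\pi\beta+L^2\int_\Omega S$. It follows that $M/\lambda\to1$ and $L^2\int_\Omega S=o(\lambda)$. Green's formula now shows that, for every harmonic polynomial $\psi$,
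\begin{equation}\label{bal}
\frac1\lambda\int_\Omega m\psi=\int_{\partial\Omega}(1-v\nu_x)\psi\,ds+o(1).
\end{equation}
Finally, $|p^2-(\lambda-V\nu_x)^2|\le4\lambda\beta\kappa$. Since $\beta/V\to0$ and $\int_{\partial\Omega}\nu_x\,ds=0$, identity \eqref{poh2} gives
\begin{equation}\label{low}
\frac1\lambda\int_\Omega me^{-S}=\int_{\partial\Omega}\Big(1-\frac v2\nu_x\Big)\nu_y^2\,ds+o(1).
\end{equation}

Along a subsequence $v\to v_\infty$, and $\overline\Omega$ converges in the Hausdorff distance to a symmetric convex set $\Omega_\infty$. Either $\Omega_\infty$ has interior points, or it is a horizontal or vertical segment of length $1/2$. We exclude the three cases in turn.

\emph{Step 2: $\Omega_\infty$ has interior points.} By \eqref{bal}, $z_0$ converges to the barycenter of the probability measure $(1-v_\infty\nu_x)\,ds$ on $\partial\Omega_\infty$. This measure has positive density wherever $\nu\ne e_1$. It cannot be carried by a supporting line, since $\partial\Omega_\infty$ is not contained in the union of two lines. So its barycenter is an interior point, and $(z-z_0)\cdot\nu\ge c>0$ on $\partial\Omega$ along the sequence. Then \eqref{poh1} gives
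\[
c(\lambda-2\pi\beta)^2\le c\int_{\partial\Omega}p^2\,ds\le4M ,
\]
which contradicts $M/\lambda\to1$ and $\lambda\to\infty$.

\emph{Step 3: $\Omega_\infty$ is horizontal.} Now $\int_{\partial\Omega}|\nu_x|\,ds\to0$, and the right-hand side of \eqref{low} tends to $1$. Since $me^{-S}\le m$, the difference $(m-\Lambda e^{-Vx})/\lambda$ tends to zero in $L^1(\Omega)$. By convexity, the width of $\Omega$ at $x$, divided by $x$, is nonincreasing. So the mean of $x$ over $\Omega$ with the weight $e^{-Vx}$ is at most its mean over $(0,\infty)$ with the weight $xe^{-Vx}$, which is $2/V$. Thus $\lambda^{-1}\int_\Omega mx\to0$. But by \eqref{bal} this quantity tends to $1/4$.

\emph{Step 4: $\Omega_\infty$ is vertical.} Now $\int_{\partial\Omega}|\nu_y|\,ds\to0$. By \eqref{low}, $\int_{\{S<K\}}m=o(\lambda)$ for every fixed $K$. By \eqref{bal} with $\psi=y^2-x^2$, we have $\lambda^{-1}\int_\Omega my^2\to1/48$.

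The domain is convex and symmetric, and the nonlinearity $\Lambda e^{S-Vx}-L^2S$ does not depend on $y$. By the method of moving planes \cite{GNN,BN}, $S$ is even in $y$ and $\partial_yS<0$ in $\Omega^+=\Omega\cap\{y>0\}$. So $-\partial_yS$ is a positive solution of the linearized equation in $\Omega^+$, which implies
\[
\int_{\Omega^+}m\eta^2\le\int_{\Omega^+}\big(|\nabla\eta|^2+L^2\eta^2\big)\quad\text{for all }\eta\in H^1_0(\Omega^+).
\]
Take $\eta=yS_K$, where $S_K=\min(S,K)$. The left-hand side is at least $\lambda(K^2/96-o(1))$. Testing \eqref{tw} with $S_K$ gives $\int_\Omega(|\nabla S_K|^2+L^2S_K^2)\le KM$. Since $|y|\le1/4$, the right-hand side is at most $KM+2K^2|\Omega|$. In the limit we obtain $K^2/96\le K$, which is false for $K=100$.
\end{proof}

\section{Conclusions}

The model of \cite{BFR} describes circular motion as well as rest and straight motion, with no mechanism added to break the left-right symmetry. For every surface tension, the traveling waves of a large cell develop a wide fan-like shape as the P\'eclet number grows. Turning cells branch off along the way, and the wide waves are linearly unstable. This agrees with the turning at short viscosity-adhesion lengths seen in the simulations of \cite{Nic}. Formula \eqref{three} identifies the cause: the rotation of the long leading edge, which gives the first term, outweighs the redistribution of myosin.

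Several questions remain open. We have not shown that the turning cells are stable, that $\cT$ changes sign only once, or that the instability in Theorem \ref{main}(iii) is also nonlinear. The threshold $R_0$ is not explicit. We also do not know whether the bound of Theorem \ref{speed} holds for cells that are not convex.

\end{document}
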